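\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\def\NN{{\mathbf N}}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\gr{{\rm gr}}
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Generating sequences and defect]{An elementary construction of generating sequences on hypersurface singularities without defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12J20, 13A18, 14B25}

\begin{abstract}
Let $\nu$ be a rational valuation of rank one dominating a Nagata local domain $A$ with quotient field $K$, and let $\omega$ extend $\nu$ to $K[z]/(f(z))$, where $f(z)\in A[z]$ is unitary, irreducible and separable. Cutkosky, Mourtada and Teissier proved that the extension has no defect exactly when $\omega$ is determined by a sequence of binomial key polynomials with coefficients in one birational extension $A_1$ of $A$. The associated graded ring of $A_1[z]/(f(z))$ then has a finite binomial presentation over that of $A_1$. We give a short proof of this theorem, based on linear algebra, Taylor's formula and Lagrange interpolation. It uses no Newton polygons, limit key polynomials or Henselizations of local rings. The same construction proves their theorem on unique extensions of degree prime to the characteristic, in arbitrary rank.
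\end{abstract}

\maketitle

\section{Introduction}

MacLane \cite{M1}, \cite{M2} described the extensions of a discrete valuation of a field $K$ to a simple extension of $K$ by successive approximations, each obtained from the previous one by raising the value of a \textit{key polynomial}. For a general valuation an ordinary sequence of such steps may not be enough. Vaqui\'e \cite{V1} completed the theory with limit key polynomials, and related them in \cite{V2} to the defect of the extension.

In local uniformization one starts from a local domain $A$ dominated by a valuation $\nu$, and one looks for generators and relations of the graded ring
$$
\gr_\nu(A)=\bigoplus_\gamma\ \{a\in A\mid \nu(a)\ge\gamma\}/\{a\in A\mid \nu(a)>\gamma\}
$$
(see \cite{Sp}, \cite{T}). Elements whose initial forms generate it are said to form a \textit{generating sequence}. If key polynomials are to give a generating sequence on a hypersurface $A[z]/(f(z))$, their coefficients must lie in $A$, or at least in a birational extension of $A$. This is a real constraint, since there may be infinitely many key polynomials.

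Cutkosky, Mourtada and Teissier \cite{CMT} studied this problem when $\nu$ is rational, meaning that its residue field is an algebraically closed field $\mathbf k\subset A$. Their algorithm produces key polynomials each of which is a binomial in the preceding ones. Their main theorem \cite[Theorem 8.2]{CMT} concerns a valuation of rank one and a separable polynomial $f$. It says that an extension $\omega$ of $\nu$ has no defect if and only if the algorithm can construct $\omega$, possibly as a limit, with coefficients in one birational extension $A_1$ of $A$. It also gives a finite presentation of $\gr_\omega(A_1[z]/(f(z)))$. In \cite[Theorem 5.1]{CMT} they show, in any rank, that finitely many steps over $A$ itself suffice when the extension is unique and $\deg f$ is prime to the characteristic.

The proof of the main theorem in \cite{CMT} obtains the binomials by factoring $f$ along the sides of Newton polygons. It then uses Vaqui\'e's admissible families and his formula for the defect, a descent of approximants from the Henselization $K^h$, the Henselizations of the normal birational extensions of $A$, and the factorization of $f$ over the completion of $K$. Nart and Novacoski \cite{NN} have since extended the defect formula to fields which are not Henselian; their formula concerns key polynomials with coefficients in a field. Ahmadian and Cutkosky \cite{AC} have extended \cite[Theorem 5.1]{CMT} to arbitrary residue fields, also by means of Vaqui\'e's results.

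In this paper we prove the main theorem directly, as Theorem \ref{Main}. Let $e$ be the ramification index. There are four steps.
\begin{enumerate}
\item[1)] If there is no defect, a count of dimensions gives unitary polynomials $\psi_0,\ldots,\psi_e$ over $K^h$, of degrees $0,\ldots,e$, such that the first $e$ have values in distinct classes modulo the value group of $\nu$ and the last has infinite value (Lemma \ref{Triangular}).
\item[2)] At each stage of the algorithm, the next binomial is read off from the term of least value in the expansion of $\phi_i^{n_i}-\psi_d$, where $\phi_i^{n_i}$ is a power of the current key polynomial and $d$ is its degree (Proposition \ref{Algorithm}).
\item[3)] By Taylor's formula, the finitely many coefficients of the $\psi_j$ are limits of elements of one birational extension $A_1$ (Lemma \ref{Closure}). So all stages of 2) can be carried out over $A_1$.
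\item[4)] If there is defect, Lagrange interpolation bounds the values of the key polynomials (Lemma \ref{Bound}). Such a bound is impossible over a Noetherian ring (Lemma \ref{Noeth}).
\end{enumerate}
The simplification comes from choosing the $\psi_j$ and the ring $A_1$ before the algorithm starts. Nothing then has to be corrected or descended afterwards.

Several of the ingredients are known. Bases such as $\psi_0,\ldots,\psi_{e-1}$ go back to Okutsu \cite{Ok} for local fields; see \cite{MN} for defectless polynomials over Henselian fields and \cite{BCK} for valuation bases in general. The work closest to ours in method is that of Leloup \cite{L}, who obtains such bases by linear algebra and studies key polynomials over a field through them. The division argument in Proposition \ref{Dictionary} is MacLane's \cite[Theorem 8.1]{M1}. Lemma \ref{Closure} is a form of Newton's method; for valuations on Henselizations of local rings see \cite{C} and \cite{FT}. Lemma \ref{Bound} is in the spirit of Krasner's lemma. In Section \ref{SecTame} we use the approximate roots of Abhyankar and Moh \cite{AM}, whose use as key polynomials is well known (see for instance \cite{PW}).

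Section \ref{SecNot} contains the definitions and all the classical results which we quote. Sections \ref{SecBin} and \ref{SecAlg} give the construction. In Section \ref{SecTame}, which is not needed for the main theorem, we deduce \cite[Theorem 5.1]{CMT}. The proof of the main theorem is completed in Sections \ref{SecHens} and \ref{SecMain}. No result of \cite{CMT} is used.

We write $R_\nu$ and $G_\nu$ for the ring and the value group of a valuation $\nu$, and $m_A$ for the maximal ideal of a local ring $A$. Local rings need not be Noetherian. A unitary polynomial is one with leading coefficient $1$. Valuations of rank one take their values in $\RR$.

\section{Valuations, key polynomials and approximants}\label{SecNot}

\subsection{The setting}\label{Setting}
Throughout the paper, $A$ is a local domain with quotient field $K$ and $\nu$ is a valuation of $K$ dominating $A$. We assume that $A$ contains an algebraically closed field $\mathbf k$, of characteristic $p\ge 0$, which is the residue field of both $A$ and $R_\nu$. A \textit{birational extension} of $A$ is a local ring dominated by $\nu$ which is a localization of a finitely generated $A$-subalgebra of $K$. Our assumptions on $A$ also hold for its birational extensions and for $R_\nu$.

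Let $f\in A[z]$ be unitary and irreducible in $K[z]$, let $\theta$ be the class of $z$ in $L=K[z]/(f)$, and let $\omega$ be an extension of $\nu$ to $L$. Set $e=[G_\omega:G_\nu]$. We leave aside the trivial case $f=z$. We extend $\omega$ to an algebraic closure $\overline K$ of $L$, keeping the notation $G_\omega$ for the value group of $L$, and put
$$
W(g)=\omega(g(\theta))\quad\mbox{for }g\in\overline K[z].
$$
On $K[z]$ this is the pseudo valuation associated to $\omega$; it is infinite exactly on the ideal $(f)$. The roots of $f$ are integral over $R_\nu$, so they have nonnegative values, and $W\ge0$ on $R_\nu[z]$.

Let $K^h\subset\overline K$ be the Henselization of $K$ determined by $\omega$. The residue field of $L$ is $\mathbf k$, so the defect $\delta(\omega/\nu)$ is defined by
\begin{equation}\label{defect}
[K^h(\theta):K^h]=e\,\delta(\omega/\nu).
\end{equation}
We use the following standard facts.
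\begin{enumerate}
\item[(H)] The field $K^h$ is separable algebraic over $K$, its value group is $G_\nu$, and elements of $\overline K$ which are conjugate over $K^h$ have the same value. If $\nu$ has rank one, then $K^h$ embeds in the completion of $K$, so $K$ is dense in $K^h$ (\cite[Sections 16 and 17]{E}).
\item[(O)] The defect is a power of $p$ if $p>0$, and is $1$ if $p=0$. If $\omega$ is the only extension of $\nu$ to $L$, then $\deg f=e\,\delta(\omega/\nu)$ (Ostrowski's lemma, see \cite{K}).
\item[(N)] A Nagata ring is Noetherian, and a domain which is finitely generated over a Nagata ring has finite normalization (\cite[Chapter 12]{Mat}).
\end{enumerate}

\begin{Remark}\label{Indep}
Suppose that $u_1,\ldots,u_m\in\overline K$ are nonzero and that their values are pairwise incongruent modulo $G_\nu$. If $a_1,\ldots,a_m\in K^h$ are not all zero, then the nonzero terms of $\sum a_ju_j$ have distinct values. So exactly one term has least value, and this is the value of the sum. In particular the $u_j$ are linearly independent over $K^h$.
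\end{Remark}

\subsection{MacLane's approximants}
Let $V$ be a valuation or pseudo valuation of a polynomial ring. We write $g\sim h$ in $V$ if $V(g-h)>\min\{V(g),V(h)\}$, and $h\mid g$ in $V$ if $g\sim qh$ in $V$ for some polynomial $q$. \textit{When no valuation is named, $\sim$ refers to $W$.}

A unitary nonconstant $\phi\in K[z]$ is a \textit{key polynomial} over a valuation $V$ of $K[z]$ if, for nonzero $g,h$ and with divisibility taken in $V$, $\phi\mid gh$ implies $\phi\mid g$ or $\phi\mid h$, and $\phi\mid g$ implies $\deg g\ge\deg\phi$. For such a $\phi$ and $\mu>V(\phi)$, the formula
\begin{equation}\label{augment}
V'\Big(\sum b_j\phi^j\Big)=\min_j\{V(b_j)+j\mu\},\qquad \deg b_j<\deg\phi,
\end{equation}
defines a valuation $V'=[V;V'(\phi)=\mu]$ (\cite[Theorem 4.2]{M1}, and \cite[Section 1]{V1} in arbitrary rank). If $\mu=\infty$ it defines a pseudo valuation, with the convention $0\cdot\infty=0$. For $V=\nu$, $\phi=z$ and any $\mu$, the same formula and notation give the usual monomial valuation of $K[z]$.

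Set $V_0=\nu$ and $\phi_1=z$. The $V_i=[V_{i-1};V_i(\phi_i)=\mu_i]$, $i\ge1$, form a \textit{sequence of approximants} to $f$ if the following conditions hold.
\begin{enumerate}
\item[a)] $\phi_{i+1}$ is a key polynomial over $V_i$, it is not equivalent to $\phi_i$ in $V_i$, $\deg\phi_{i+1}\ge\deg\phi_i$ and $\mu_{i+1}>V_i(\phi_{i+1})$.
\item[b)] $\phi_{i+1}$ is homogeneous. That is, when it is written as a $K$-linear combination of the monomials $\phi_1^{j_1}\cdots\phi_i^{j_i}$ with $j_l<\deg\phi_{l+1}/\deg\phi_l$ for $l<i$, all nonzero terms have the same value in $V_i$.
\item[c)] If $\mu_i<\infty$, the minimum which defines $V_i(f)$ is attained at least twice.
\end{enumerate}
A \textit{realization of the algorithm} of \cite[Section 4]{CMT} is a sequence of approximants to $f$, either infinite or ending with $\phi_k=f$, such that $\mu_i=W(\phi_i)$ and
\begin{equation}\label{binomial}
\phi_{i+1}=\phi_i^{n_i}-c_i\phi_1^{j_1(i)}\cdots\phi_{i-1}^{j_{i-1}(i)},\qquad 0\le j_l(i)<n_l,
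\end{equation}
where $c_i\in R_\nu$ and $n_i=[G_{V_i}:G_{V_{i-1}}]$. It is a realization \textit{in $A[z]$} if all the $c_i$ are in $A$.

\section{Binomial sequences}\label{SecBin}

We first describe realizations in terms of $W$ alone. Given polynomials $\phi_1=z,\phi_2,\ldots$ in $K[z]$, put $\mu_i=W(\phi_i)$, $G_0=G_\nu$, $d_1=1$ and, as long as the values are finite,
$$
G_i=G_{i-1}+\ZZ\mu_i,\qquad n_i=[G_i:G_{i-1}],\qquad d_{i+1}=n_id_i=[G_i:G_0].
$$
Each $d_i$ divides $e$. We call $(\phi_i)$ a \textit{binomial sequence over $A$} if it stops when an infinite value is reached, and every $\phi_i$ of finite value is followed by a polynomial $\phi_{i+1}$ of the form (\ref{binomial}) with
\begin{equation}\label{growth}
c_i\in A\qquad\mbox{and}\qquad\mu_{i+1}>n_i\mu_i.
\end{equation}
The inequality says that $\phi_i^{n_i}\sim c_i\phi_1^{j_1(i)}\cdots\phi_{i-1}^{j_{i-1}(i)}$. Since $\mu_1\ge0$, the $\mu_i$ are strictly increasing. Since $\sum_{l<i}(n_l-1)d_l=d_i-1$, we see by induction that $\phi_i$ is unitary of degree $d_i$.

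Suppose that $\phi_1,\ldots,\phi_i$ have finite values and are related by (\ref{binomial}) and (\ref{growth}). An integer $j$ with $0\le j<d_{i+1}$ is uniquely a sum $\sum_{l\le i}j_ld_l$ with $0\le j_l<n_l$. We set
$$
M_j=\phi_1^{j_1}\cdots\phi_i^{j_i}.
$$
This polynomial does not change when the sequence is continued. The monomials allowed in (\ref{binomial}) are the $M_j$ with $j<d_i$.

\begin{Lemma}\label{Expansion}
The values $W(M_j)$, $0\le j<d_{i+1}$, represent each class of $G_i/G_0$ once. If $C$ is a ring with $A\subset C\subset K^h$, then every nonzero $g\in C[z]$ of degree less than $d_{i+1}$ has a unique expansion $g=\sum a_jM_j$ with $a_j\in C$, and $g\sim a_jM_j$ for exactly one $j$. In particular $W(g)\in G_i$.
\end{Lemma}

\begin{proof}
The first statement holds because $0,\mu_l,\ldots,(n_l-1)\mu_l$ represent the classes of $G_l/G_{l-1}$. The expansion exists and is unique because $M_j\in A[z]$ is unitary of degree $j$. The rest is Remark \ref{Indep}.
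\end{proof}

\begin{Proposition}\label{Dictionary}
The binomial sequences over $A$ are exactly the sequences of key polynomials of the realizations of the algorithm in $A[z]$. The approximants are given by
\begin{equation}\label{truncation}
V_i\Big(\sum b_j\phi_i^j\Big)=\min_j\{W(b_j)+j\mu_i\},\qquad\deg b_j<d_i.
\end{equation}
We have $V_i\le W$, with equality in degrees less than $d_{i+1}$ if $\mu_i<\infty$. If $\mu_k=\infty$, then $\phi_k=f$ and $V_k=W$.
\end{Proposition}

\begin{proof}
Let $(\phi_i)$ be a binomial sequence and define $V_i$ by (\ref{truncation}). Clearly $V_i\le W$. By Lemma \ref{Expansion}, the nonzero $b_j$ have values in $G_{i-1}$. So if $\mu_i<\infty$, the nonzero terms $b_j\phi_i^j$ with $j<n_i$ have distinct values, and $V_i=W$ in degrees less than $d_{i+1}$. If $\mu_k=\infty$, then $f$ divides $\phi_k$ while $\deg f\ge d_k$ by Lemma \ref{Expansion}, so $\phi_k=f$ and $V_k=W$.

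Suppose that $V_i$ is a valuation, as $V_1$ is, and put $\phi=\phi_{i+1}$. The value group of $V_i$ is $G_i$. Both terms of (\ref{binomial}) have value $n_i\mu_i$ in $V_i$, which gives b), and $V_i(\phi)=n_i\mu_i<W(\phi)$. We claim that for $g\ne0$,
\begin{equation}\label{divides}
\phi\mid g\mbox{ in }V_i\quad\Longleftrightarrow\quad V_i(g)<W(g).
\end{equation}
If $g\sim q\phi$ in $V_i$, then $W(q\phi)$ and $W(g-q\phi)$ both exceed $V_i(g)$, and so does $W(g)$. Conversely, suppose that $V_i(g)<W(g)$ and write $g=q\phi+\rho$ with $\deg\rho<d_{i+1}$. Then
$$
V_i(\rho)=W(\rho)\ge\min\{W(g),W(q\phi)\}>\min\{V_i(g),V_i(q\phi)\},
$$
so $g\sim q\phi$ in $V_i$. This proves (\ref{divides}). The function $W-V_i$ is nonnegative, additive on products, and zero on $\phi_i$ and in degrees less than $\deg\phi$. Hence (\ref{divides}) gives a). Comparing (\ref{augment}) with (\ref{truncation}), we get $V_{i+1}=[V_i;V_{i+1}(\phi)=\mu_{i+1}]$, and the induction continues. Condition c) holds, since a minimum attained only once would give $W(f)=V_i(f)<\infty$.

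Conversely, take a realization in $A[z]$, and suppose that $\phi_1,\ldots,\phi_i$ have finite values and satisfy the conditions of a binomial sequence. By the above, $G_{V_l}=G_l$ for $l\le i$, so the two definitions of $n_i$ agree. By a) and b), $\mu_{i+1}>V_i(\phi_{i+1})=n_i\mu_i$. So $(\phi_i)$ is a binomial sequence by induction.
\end{proof}

We say that a binomial sequence is \textit{complete} if it is finite, or if $\nu$ has rank one and $\mu_i\to\infty$.

\begin{Lemma}\label{Noeth}
If $A$ is Noetherian and $\nu$ has rank one, then every binomial sequence over $A$ is complete.
\end{Lemma}

\begin{proof}
Let $\gamma\in\RR$. Since $m_A$ is finitely generated, all elements of some power $m_A^N$ have value greater than $\gamma$. As $A/m_A^N$ has finite length, $\nu$ takes only finitely many values $\le\gamma$ on $A$. In an infinite binomial sequence we have $n_i=1$ for large $i$, and then $\mu_i=\nu(c_i)+W(M_j)$ for one of the at most $e$ monomials $M_j$. The $\mu_i$ are distinct and $W(M_j)\ge0$, so only finitely many $\mu_i$ are $\le\gamma$.
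\end{proof}

\begin{Proposition}\label{Graded}
Suppose that $(\phi_i)$ is a complete binomial sequence over $A$. If it ends with $\phi_k$, let $r=k-1$. Otherwise let $r\ge1$ be such that $n_i=1$ for $i>r$. Then $W=V_k$ in the first case and $W=\lim V_i$ in the second. In both cases
\begin{equation}\label{presentation}
\gr_\omega(A[z]/(f))\cong\gr_\nu(A)[\overline\phi_1,\ldots,\overline\phi_r]\Big/
\Big(\overline\phi_i^{\,n_i}-\overline c_i\overline\phi_1^{\,j_1(i)}\cdots\overline\phi_{i-1}^{\,j_{i-1}(i)},\ 1\le i\le r\Big),
\end{equation}
where the variable $\overline\phi_i$ has degree $\mu_i$ and $\overline c_i$ is the initial form of $c_i$. This is a free $\gr_\nu(A)$-module of finite rank.
\end{Proposition}

\begin{proof}
For $g\in A[z]$ and $i>r$, write $g=q\phi_i+\rho$ in $A[z]$ with $\deg\rho<d_i=d_{r+1}$. Since $V_i\ge0$ on $A[z]$, we have $W(q\phi_i)\ge V_i(q\phi_i)\ge\mu_i$. Also $V_i(\rho)=W(\rho)\ge\min\{W(g),\mu_i\}$. Hence
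$$
\min\{W(g),\mu_i\}\le V_i(g)\le W(g).
$$
Every element of $K[z]$ is a constant multiple of an element of $A[z]$, so the first assertion follows.

If $W(g)<\infty$, take $i>r$ with $\mu_i>W(g)$. By Lemma \ref{Expansion}, $g\sim\rho\sim aM_j$ for some $a\in A$ and $j<d_{r+1}$. So the initial forms of these $M_j$ generate the domain $\gr_\omega(A[z]/(f))$ as a $\gr_\nu(A)$-module. They are a basis, because their degrees are incongruent modulo $G_\nu$.

By (\ref{growth}), sending $\overline\phi_i$ to the initial form of $\phi_i$ defines a graded homomorphism from the right side of (\ref{presentation}) to the left side. Dividing by the relations in the order $i=r,\ldots,1$ shows that the right side is spanned by the $\overline\phi_1^{\,j_1}\cdots\overline\phi_r^{\,j_r}$ with $0\le j_l<n_l$. These are mapped bijectively to the basis just found, so the homomorphism is an isomorphism.
\end{proof}

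\section{An algorithm guided by a triangular family}\label{SecAlg}

A \textit{triangular family} is a list $\psi_0,\ldots,\psi_e$ of unitary polynomials in $K^h[z]$, with $\deg\psi_j=j$, such that $W(\psi_0),\ldots,W(\psi_{e-1})$ are finite and pairwise incongruent modulo $G_\nu$, and $W(\psi_e)=\infty$.

\begin{Lemma}\label{Triangular}
Let $E$ be $K$ or $K^h$, and suppose that $[E(\theta):E]=e$. Then there is a triangular family with coefficients in the valuation ring of $E$.
\end{Lemma}

\begin{proof}
Let $\psi_e$ be the minimal polynomial of $\theta$ over $E$. Choose $u_0,\ldots,u_{e-1}\in L$ whose values represent $G_\omega/G_\nu$. By Remark \ref{Indep} they are a basis of $E(\theta)$ over $E$. Suppose that $j<e$ and that $\psi_0,\ldots,\psi_{j-1}\in E[z]$ have been found, with $W(\psi_l)\equiv\omega(u_l)$ modulo $G_\nu$. The subspaces
$$
E+E\theta+\cdots+E\theta^j\qquad\mbox{and}\qquad Eu_j+\cdots+Eu_{e-1}
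$$
have dimensions $j+1$ and $e-j$. So they share a nonzero element $\psi_j(\theta)$, with $\psi_j$ unitary of degree at most $j$. After renumbering $u_j,\ldots,u_{e-1}$ we have $W(\psi_j)\equiv\omega(u_j)$. By Remark \ref{Indep}, $\psi_j$ is not a linear combination of $\psi_0,\ldots,\psi_{j-1}$, so its degree is $j$. This gives a triangular family in $E[z]$.

For $j<e$, write
$$
z\psi_j=\psi_{j+1}+\sum_{l\le j}a_l\psi_l,\qquad a_l\in E.
$$
By Remark \ref{Indep}, each term on the right has value at least $W(z\psi_j)\ge W(\psi_j)$. Applied to the first term, this shows that $W(\psi_0)\le W(\psi_1)\le\cdots$. Applied to the others, it then gives $\omega(a_l)\ge W(\psi_j)-W(\psi_l)\ge0$. Since $\psi_0=1$, all coefficients of the $\psi_j$ have nonnegative value, by induction on $j$.
\end{proof}

\begin{Proposition}\label{Algorithm}
Let $C$ be a ring with $A\subset C\subset K^h$, such that for every nonzero $a\in C$ there is $c\in A$ with $c\sim a$. Suppose that $C[z]$ contains a triangular family. Then there is a binomial sequence over $A$. If $C=A$, there is a finite one.
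\end{Proposition}

\begin{proof}
Suppose that $\phi_1=z,\ldots,\phi_i$ have been constructed and that $\mu_i<\infty$. Let $d=d_{i+1}\le e$. By Lemma \ref{Expansion}, the values of $\psi_0,\ldots,\psi_{d-1}$ lie in $G_i$. They occupy all $d$ classes of $G_i/G_0$, so $W(\psi_d)\notin G_i$. In particular $W(\psi_d)\ne n_i\mu_i$, and the polynomial
$$
h=\phi_i^{n_i}-\psi_d\in C[z]
$$
has the finite value $\min\{n_i\mu_i,W(\psi_d)\}$. But $\deg h<d$, so $W(h)\in G_i$. Therefore $W(h)=n_i\mu_i<W(\psi_d)$. If $a_jM_j$ is the term of least value in the expansion of $h$, we obtain
$$
\phi_i^{n_i}\sim h\sim a_jM_j.
$$
Since $n_i\mu_i\in G_{i-1}$, we have $W(M_j)\in G_{i-1}$, that is, $j<d_i$. Choose $c_i\in A$ with $c_i\sim a_j$. Then $\phi_{i+1}=\phi_i^{n_i}-c_iM_j$ satisfies (\ref{binomial}) and (\ref{growth}).

If $C=A$, take $c_i=a_j$. If there is a next step and it has the same $d$, then $n_{i+1}=1$, and $h$ is replaced by $\phi_{i+1}-\psi_d=h-a_jM_j$, whose expansion has one term less. So each $d\le e$ occurs in only finitely many steps, and the sequence is finite.
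\end{proof}

\section{Unique extensions of degree prime to $p$}\label{SecTame}

In this section $\nu$ has arbitrary rank and $A$ need not be Noetherian.

\begin{Theorem}[{\cite[Theorem 5.1]{CMT}}]\label{Tame}
In the setting of Subsection \ref{Setting}, suppose that $\omega$ is the only extension of $\nu$ to $L$ and that $p$ does not divide $\deg f$. Then $\deg f=[G_\omega:G_\nu]$, and there is a finite realization $V_1,\ldots,V_k=W$ of the algorithm in $A[z]$. The ring $\gr_\omega(A[z]/(f))$ has the presentation (\ref{presentation}) with $r=k-1$, and is a free $\gr_\nu(A)$-module of finite rank.
\end{Theorem}

\begin{proof}
By (O), $\deg f=e$. By Propositions \ref{Algorithm}, \ref{Dictionary} and \ref{Graded}, it suffices to find a triangular family in $A[z]$.

Lemma \ref{Triangular} and Proposition \ref{Algorithm} give a finite binomial sequence $\phi_1,\ldots,\phi_N=f$ over $R_\nu$, and we use the notation of Section \ref{SecBin} for this sequence. The list $M_0,\ldots,M_{e-1},f$ is a triangular family, and the $M_j$ involve only the $\phi_s$ with $n_s>1$. So it is enough to replace each such $\phi_s$ by a unitary polynomial in $A[z]$ of the same degree and value. Fix such an $s$, and set $V=V_s$, $d=d_s$ and $m=e/d$. The integer $m$ is a unit in $A$.

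The ratios $\lambda_l=\mu_l/d_l\in G_\nu\otimes\QQ$, $l<N$, are increasing by (\ref{growth}). We claim that $V(\phi_l)\ge d_l\lambda_s$ for $s\le l\le N$. This holds for $l=s$. Suppose that it holds up to some $l<N$. Since $V(\phi_t)=W(\phi_t)$ for $t\le s$, we have
$$
W(\phi_t)-V(\phi_t)\le d_t(\lambda_l-\lambda_s)\qquad\mbox{for all }t\le l.
$$
Each of the two terms $T$ of $\phi_{l+1}$ is a constant times a monomial in $\phi_1,\ldots,\phi_l$, with $\deg T\le d_{l+1}$ and $W(T)=d_{l+1}\lambda_l$. So $V(T)\ge d_{l+1}\lambda_s$, which proves the claim. For $l=N$ it reads $V(f)\ge m\mu_s$.

Among the unitary $h\in K[z]$ of degree $d$ with $V(h)\ge\mu_s$, of which $\phi_s$ is one, choose one for which $\deg(f-h^m)$ is least. Suppose that $f-h^m$ has degree $(m-1)d+j$ with $0\le j<d$, and let $a$ be its leading coefficient. In the expansion of $f-h^m$ in powers of $\phi_s$, the coefficient of $\phi_s^{m-1}$ contains the term $aM_j$. By (\ref{truncation}) and Lemma \ref{Expansion},
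$$
V(aM_j)+(m-1)\mu_s\ge V(f-h^m)\ge m\mu_s.
$$
So we may replace $h$ by $h+aM_j/m$. This cancels the leading term of $f-h^m$ and lowers its degree, a contradiction. Hence $\deg(f-h^m)<e-d$.

Write $h=z^d+h_1z^{d-1}+\cdots+h_d$. For $1\le t\le d$, the coefficient of $z^{e-t}$ in $h^m$ is $mh_t$ plus a polynomial in $h_1,\ldots,h_{t-1}$ with integer coefficients. It is also a coefficient of $f$, so $h_t\in A$ by induction. Finally, $V(h)\le\mu_s$ by (\ref{truncation}), and $\deg h<d_{s+1}$, so $W(h)=V(h)=\mu_s$.
\end{proof}

\section{Two lemmas on the Henselization}\label{SecHens}

\begin{Lemma}\label{Closure}
Suppose that $\nu$ has rank one and that $a\in K^h$ has nonnegative value. Then $a$ is a limit of elements of a finitely generated subring $D$ of $R_\nu$.
\end{Lemma}

\begin{proof}
Since $a$ is separable over $K$, there is $P\in R_\nu[X]$ with $P(a)=0$ and $P'(a)\ne0$. Choose a nonzero $t\in K$ with $\nu(t)>\omega(P'(a))\ge0$. Since $K$ is dense in $K^h$, we can write $a=b+t^2y$ with $b\in R_\nu$ and $\omega(y)\ge0$. Then $\nu(P'(b))=\omega(P'(a))<\nu(t)$. Taylor's formula gives
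$$
0=P(b)+t^2P'(b)\,y+t^4S(y)\qquad\mbox{with }S\in R_\nu[X].
$$
Dividing by $t^2P'(b)$, we obtain
$$
y=c+t\,Q(y)\qquad\mbox{with }c\in K\mbox{ and }Q=-\frac{t}{P'(b)}\,S\in R_\nu[X].
$$
This equation shows that $c\in R_\nu$. Let $D$ be the ring generated by $b$, $c$, $t$ and the coefficients of $Q$. Since $y\equiv c$ modulo $tD[y]$, we have $D[y]=D+tD[y]$, and so $D[y]=D+t^ND[y]$ for every $N$. As $a\in D[y]$, it differs from an element of $D$ by an element of value at least $N\nu(t)$, and $N\nu(t)\to\infty$.
\end{proof}

\begin{Lemma}\label{Bound}
Suppose that $f$ is separable and that $\delta(\omega/\nu)>1$. Then $W(g)\le W(f')<\infty$ for every unitary $g\in K[z]$ of degree at most $e$.
\end{Lemma}

\begin{proof}
Multiplication by $z$ does not lower values, so we may assume that $\deg g=e$. By (\ref{defect}) and separability, $\theta$ has at least $e+1$ distinct conjugates $\theta_0,\ldots,\theta_e$ over $K^h$. Comparing leading coefficients in the Lagrange interpolation formula for $g$, we get
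$$
1=\sum_{j=0}^e\frac{g(\theta_j)}{\Delta_j},\qquad\mbox{where }\Delta_j=\prod_{l\ne j}(\theta_j-\theta_l).
$$
So $\omega(g(\theta_j))\le\omega(\Delta_j)$ for some $j$. The quotient $f'(\theta_j)/\Delta_j$ is a product of differences of roots of $f$, so $\omega(\Delta_j)\le\omega(f'(\theta_j))$. By (H), $\omega(g(\theta_j))=W(g)$ and $\omega(f'(\theta_j))=W(f')$, which is finite since $f$ is separable.
\end{proof}

\section{Extensions without defect}\label{SecMain}

\begin{Theorem}[{\cite[Theorem 8.2]{CMT}}]\label{Main}
In the setting of Subsection \ref{Setting}, suppose that $A$ is a Nagata ring, that $\nu$ has rank one and that $f$ is separable. Then the following are equivalent.
\begin{enumerate}
\item[1)] $\delta(\omega/\nu)=1$.
\item[2)] There are a normal birational extension $A_1$ of $A$, dominated by $\nu$, and a realization $V_1,V_2,\ldots$ of the algorithm in $A_1[z]$, such that $W=V_k$ for some $k$ or $W=\lim_{i\to\infty}V_i$.
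\end{enumerate}
For any $A_1$ and any realization as in 2), there is a positive integer $r$ such that
$$
\gr_\omega(A_1[z]/(f))\cong\gr_\nu(A_1)[\overline\phi_1,\ldots,\overline\phi_r]/I,
$$
where
$$
I=\big(\overline\phi_1^{\,n_1}-\overline c_1,\ \overline\phi_2^{\,n_2}-\overline c_2\overline\phi_1^{\,j_1(2)},\ \ldots,\
\overline\phi_r^{\,n_r}-\overline c_r\overline\phi_1^{\,j_1(r)}\cdots\overline\phi_{r-1}^{\,j_{r-1}(r)}\big).
$$
This $\gr_\nu(A_1)$-module is free of finite rank, and so is finitely generated and presented.
\end{Theorem}

\begin{proof}
Suppose that 1) holds. By (\ref{defect}) and Lemma \ref{Triangular}, there is a triangular family with coefficients in the valuation ring of $K^h$. Applying Lemma \ref{Closure} to each coefficient, we find a finitely generated $A$-subalgebra of $R_\nu$ whose closure in $K^h$ contains them all. Let $A_1$ be the localization of its normalization at the center of $\nu$. By (N), $A_1$ is a normal birational extension of $A$, and it is Noetherian.

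Let $C$ be the closure of $A_1$ in $K^h$. It is a ring, and $C[z]$ contains the triangular family. For each nonzero $a\in C$ there is $c\in A_1$ with $\omega(a-c)>\omega(a)$. So Proposition \ref{Algorithm} gives a binomial sequence over $A_1$, which is complete by Lemma \ref{Noeth}. Now 2) follows from Propositions \ref{Dictionary} and \ref{Graded}.

Suppose that 2) holds. By Proposition \ref{Dictionary} and Lemma \ref{Noeth}, the key polynomials form a complete binomial sequence over the Noetherian ring $A_1$. They are unitary of degree at most $e$, and their values have no finite upper bound. So $\delta(\omega/\nu)=1$ by Lemma \ref{Bound}. The statements on the graded ring are given by Proposition \ref{Graded}.
\end{proof}

\begin{Remark}
The proof shows a little more. The condition that $W=V_k$ or $W=\lim V_i$ is automatic for a realization in $A_1[z]$. Separability of $f$ is used only to prove that 2) implies 1). If $A_1$ is not required to be normal, it is enough to assume that $A$ is Noetherian.
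\end{Remark}

\end{document}
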